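\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{a4wide}

\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pro}[1]{\mathbb{P}\left[\,#1\,\right]}
\newcommand{\Ex}[1]{\mathbb{E}\left[\,#1\,\right]}
\newcommand{\Po}{\mathsf{Po}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ao}{\mathcal{A}_0}
\newcommand{\Af}{\mathcal{A}_f}
\newcommand{\pto}{\stackrel{p}{\rightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Law of Large Numbers for\\ Bootstrap Percolation in Inhomogeneous Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In bootstrap percolation, an infection spreads through a graph by reaching every vertex that has $r$ or more infected neighbours. Amini, Fountoulakis and Panagiotou proved a law of large numbers for the final size of the infection in the Chung-Lu random graph, when each vertex starts infected with a fixed probability $p$.

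We give a short, self-contained proof of their theorem. A coupling with independent Poisson processes shows that the infected share of the total weight evolves, round by round, as the iteration of one increasing function, with an error that is small uniformly over all rounds. The theorem then follows by induction. The same estimate, combined with a threshold theorem of Amini and Fountoulakis, also gives the final size for power-law weights and $p=o(1)$.
\end{abstract}

\section{Introduction}

Let $G$ be a finite graph, let $r\ge 2$ be an integer, and let $\Ao$ be a set of \emph{initially infected} vertices. The \emph{bootstrap percolation process} with \emph{activation threshold} $r$ is the increasing sequence of sets
\[
\A_{k+1}=\A_k\cup\{i : i \text{ has at least $r$ neighbours in } \A_k\},\qquad k\ge 0 .
\]
The sequence is eventually constant, and its last value $\Af$ is the \emph{final infected set}.

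The process goes back to work of Chalupa, Leath and Reich~\cite{CLR} in statistical physics. On random graphs it has been analysed by Janson, {\L}uczak, Turova and Vallier~\cite{JLTV} for $G(n,p)$, and by Amini~\cite{Am} and Lelarge~\cite{Le} for given degree sequences. This paper concerns the Chung-Lu model~\cite{CL}, in which vertices carry weights and edge probabilities are proportional to products of weights. For this model, the number of initial infections needed to start an outbreak was studied in~\cite{AF,FKKM}, and the limit of $|\Af|/n$ was found by Amini, Fountoulakis and Panagiotou~\cite{AFP}.

The proof in~\cite{AFP} has three stages. The weights are approximated from above and below by sequences with finitely many values. The process for such a sequence is followed with Wormald's differential equation method. Finally, a multi-type branching process controls the last part of the evolution, which the differential equations do not reach. Detering, Meyer-Brandis and Panagiotou~\cite{DMP} follow a similar route for directed graphs with individual thresholds. Detering and Lin~\cite{DL}, who treat directed graphs with bounded continuous kernels of any rank, also pass through systems with finitely many types.

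The proof given here needs none of these stages. Each vertex receives a Poisson process that supplies its infected neighbours, and time is measured by the total weight of the infected vertices exposed so far. As the kernel has rank one, this single clock serves all vertices, whatever their weights. All rounds of the process are then governed by one family of independent random variables, and the only concentration inequalities we use are those of Markov and Chebyshev.

The ingredients are classical. Representing an epidemic by independent thresholds for the accumulated infection pressure is due to Sellke~\cite{Se} and Scalia-Tomba~\cite{ST85,ST90}; see also Ball, Mollison and Scalia-Tomba~\cite{BMS}, where successive generations are read off from such an embedding. The closest earlier argument for bootstrap percolation is that of~\cite{JLTV}, which applies Scalia-Tomba's method to $G(n,p)$ with the number of exposed vertices as the clock. Poisson approximation of adaptively chosen Bernoulli trials goes back to Freedman~\cite{Fr} and Serfling~\cite{Ser}. Our contribution is to combine these ideas so that they apply directly to the Chung-Lu graph, under only a first moment condition on the weights.

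\paragraph{Notation}
Limits are taken as $n\to\infty$ unless stated otherwise. We write $\pto$ for convergence in probability, and say that an event holds \emph{asymptotically almost surely (a.a.s.)} if its probability tends to $1$. The symmetric difference of sets is denoted by $\triangle$, and $\Po(x)$ is a Poisson random variable with mean $x$.

\section{Models and Results}

The definitions and the two theorems of this section are those of~\cite{AFP}.

\subsection{Inhomogeneous Random Graphs with Rank-1 Kernel}

Let $\bw=\bw(n)=(w_1,\dots,w_n)$ be positive weights on the vertex set $[n]=\{1,\dots,n\}$, and let $W_{[n]}$ be their sum. In the \emph{Chung-Lu graph} $CL(\bw)$, the pairs $\{i,j\}$ of distinct vertices are edges independently, with probabilities
\[
p_{ij}=\min\left\{\frac{w_iw_j}{W_{[n]}},\,1\right\}.
\]
We denote the share of the total weight held by a vertex $i$, or by a set $S\subseteq[n]$, by
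\[
\pi_i=\frac{w_i}{W_{[n]}},\qquad \pi(S)=\sum_{i\in S}\pi_i .
\]
The set $\Ao$ is always chosen independently of the graph.

\subsection{Regular Weight Sequences}

Let $W_n$ be the weight of a uniformly random vertex, and let $F_n$ be its distribution function.

\begin{definition}
The sequence $(\bw(n))_{n\ge1}$ is \emph{regular}, with limiting distribution function $F$, if
\begin{itemize}
\item $W_n$ converges in distribution to a random variable $W_F$ with distribution function $F$;
\item $\Ex{W_n}\to\Ex{W_F}<\infty$;
\item all weights are at least some constant $x_0>0$.
\end{itemize}
\end{definition}

The \emph{size-biased} variable $W_F^*$ is defined by $\Ex{g(W_F^*)}=\Ex{W_Fg(W_F)}/\Ex{W_F}$ for bounded measurable $g$. Regularity will be used through two consequences. First, for every bounded continuous $g$,
\begin{equation}\label{eq:weak}
\frac1n\sum_{i\in[n]}g(w_i)\to\Ex{g(W_F)}
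\qquad\text{and}\qquad
\sum_{i\in[n]}\pi_i\,g(w_i)\to\Ex{g(W_F^*)}.
\end{equation}
Second,
\begin{equation}\label{eq:max}
\delta_n:=\max_{i\in[n]}\pi_i\to0 .
\end{equation}
Indeed, the first two conditions make $(W_n)$ uniformly integrable. Hence $\Ex{W_ng(W_n)}$ tends to $\Ex{W_Fg(W_F)}$, and dividing by $\Ex{W_n}$ gives the second limit in~\eqref{eq:weak}. Uniform integrability also gives~\eqref{eq:max}, because $\max_i w_i/n\le K/n+\Ex{W_n\mathbf{1}_{\{W_n>K\}}}$ for every $K>0$.

\subsection{Results}

Put $\psi_r(x)=\Pro{\Po(x)\ge r}$. For a non-negative random variable $X$, for $p\in[0,1]$ and for $y\ge0$, let
\[
f_r(y;X,p)=p+(1-p)\Ex{\psi_r(Xy)}-y .
\]
The main theorem is the following.

\begin{theorem}[{\cite[Theorem 2.2]{AFP}}]\label{thm:main}
Fix $r\ge2$ and $p\in(0,1)$, and let $(\bw(n))_{n\ge1}$ be regular with limiting distribution function $F$. Let each vertex of $CL(\bw)$ belong to $\Ao$ independently with probability $p$. Suppose that the smallest positive root $\hat y$ of $f_r(y;W_F^*,p)=0$ satisfies $f_r'(\hat y;W_F^*,p)<0$. Then
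\[
n^{-1}|\Af|\pto p+(1-p)\Ex{\psi_r(W_F\hat y)} .
\]
\end{theorem}

The root exists, since $f_r(\,\cdot\,;W_F^*,p)$ is continuous, positive at $0$ and non-positive at $1$. Our proof needs less than the condition on the derivative: it is enough that this function takes negative values in $(\hat y,\hat y+\eta)$ for every $\eta>0$.

\subsection{Power-law Weight Sequences}

The second result of~\cite{AFP} concerns initial sets of vanishing density.

\begin{definition}
A regular sequence \emph{follows a power law with exponent $\beta$} if there are constants $0<c_1<c_2$ and $0<\zeta\le1/(\beta-1)$ such that all weights lie in $[x_0,n^\zeta]$,
\[
c_1x^{1-\beta}\le1-F_n(x)\le c_2x^{1-\beta}\qquad\text{for } x_0\le x<n^\zeta,
\]
and $F(x)=1-(x/x_0)^{1-\beta}$ for $x\ge x_0$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.4]{AFP}}]\label{thm:power}
Fix $r\ge2$, and let $(\bw(n))_{n\ge1}$ follow a power law with exponent $\beta\in(2,3)$ and with $\zeta>\frac{r-1}{2r-\beta+1}$. Put
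\[
a_c(n)=n^{(r(1-\zeta)+\zeta(\beta-1)-1)/r}.
\]
Let each vertex of $CL(\bw)$ belong to $\Ao$ independently with probability $a(n)/n$, where $a(n)=o(n)$ and $a(n)/a_c(n)\to\infty$. Then
\[
n^{-1}|\Af|\pto\Ex{\psi_r(W_F\hat y)},
\]
where $\hat y$ is the smallest positive root of $y=\Ex{\psi_r(W_F^*y)}$.
\end{theorem}

In~\cite{AFP} the limit is written as $F(x)=1-cx^{1-\beta}$ for $x>x_0$ and is treated as having a density, which means that $c=x_0^{\beta-1}$, as above. If an atom at $x_0$ is allowed, our proof still applies under the additional hypothesis $f_r'(\hat y;W_F^*,0)<0$.

\subsection{Outline}

In Section~\ref{sec:rec} we state Theorem~\ref{thm:rec}, an approximate recursion for the infected weight, and deduce Theorems~\ref{thm:main} and~\ref{thm:power} from it. The recursion is proved in Section~\ref{sec:proof}. The proof of Theorem~\ref{thm:main} uses no result from the literature beyond textbook probability. For Theorem~\ref{thm:power} we rely, as~\cite{AFP} does, on~\cite{AF} for the fact that an outbreak takes place.

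\section{A Recursion for the Infected Weight}\label{sec:rec}

Let $y_k=\pi(\A_k)$ be the infected share of the weight after $k$ rounds, with $y_{-1}=0$, and let $Y=\pi(\Af)$. Given $p$, define
\[
\Phi(y)=p+(1-p)\Ex{\psi_r(W_Fy)},\qquad
\Phi^*(y)=p+(1-p)\Ex{\psi_r(W_F^*y)} .
\]
Both functions are continuous and non-decreasing. We abbreviate $f(y)=f_r(y;W_F^*,p)=\Phi^*(y)-y$.

\begin{theorem}\label{thm:rec}
Let $(\bw(n))_{n\ge1}$ be regular, and let each vertex belong to $\Ao$ independently with probability $p_n$, where $p_n\to p\in[0,1)$. Then
\[
\Delta_n:=\sup_{k\ge0}\big|y_k-\Phi^*(y_{k-1})\big|\pto0
\qquad\text{and}\qquad
\sup_{k\ge0}\big|n^{-1}|\A_k|-\Phi(y_{k-1})\big|\pto0 .
\]
\end{theorem}

For large $k$ we have $\A_{k-1}=\A_k=\Af$. So Theorem~\ref{thm:rec} gives, in particular,
\begin{equation}\label{eq:end}
f(Y)\pto0\qquad\text{and}\qquad n^{-1}|\Af|-\Phi(Y)\pto0 .
\end{equation}
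As $\Phi$ is continuous, Theorems~\ref{thm:main} and~\ref{thm:power} will follow once we show that $Y\pto\hat y$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $\eta\in(0,\hat y)$. The function $f$ has a positive minimum on $[0,\hat y-\eta]$, so~\eqref{eq:end} shows that $Y>\hat y-\eta$ a.a.s.

For the upper bound, use $f'(\hat y)<0$ to choose $b\in(\hat y,\hat y+\eta)$ with $f(b)<0$. A.a.s.\ we have $\Delta_n\le-f(b)$. On this event, $y_{k-1}\le b$ implies
\[
y_k\le\Phi^*(y_{k-1})+\Delta_n\le\Phi^*(b)-f(b)=b .
\]
Since $y_{-1}=0$, induction gives $y_k\le b$ for all $k$, and so $Y<\hat y+\eta$. Thus $Y\pto\hat y$. \qed

\subsection{Proof of Theorem~\ref{thm:power}}

We use the following part of the threshold theorem of Amini and Fountoulakis.

\begin{theorem}[{\cite[Theorem 2.3]{AF}}]\label{thm:AF}
Let $r$, $(\bw(n))_{n\ge1}$ and $a_c(n)$ be as in Theorem~\ref{thm:power}. Let $\Ao$ be a uniformly random set of $m(n)$ vertices, where $m(n)\to\infty$, $m(n)=o(n)$ and $m(n)/a_c(n)\to\infty$. Then there is an $\eps>0$ such that $|\Af|>\eps n$ a.a.s.
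\end{theorem}

Since $\zeta\le1/(\beta-1)$, we have $a_c(n)\ge n^{(\beta-2)/(\beta-1)}$, and so $a(n)\to\infty$. Hence a.a.s.\ $|\Ao|\ge m(n):=\lfloor a(n)/2\rfloor$, and given its size, $\Ao$ is uniformly distributed. As $\Af$ is increasing in $\Ao$, Theorem~\ref{thm:AF} gives $|\Af|>\eps n$ a.a.s. Because $Y\ge x_0|\Af|/W_{[n]}$, there is a constant $\eps'>0$ with $Y\ge\eps'$ a.a.s.

Now apply Theorem~\ref{thm:rec} with $p=0$. The variable $W_F^*$ has density $Cx^{1-\beta}$ on $(x_0,\infty)$ for a constant $C>0$, so the substitution $z=xy$ gives
\[
\frac{\Phi^*(y)}{y}=C\,y^{\beta-3}\int_{x_0y}^{\infty}\psi_r(z)\,z^{1-\beta}\,dz .
\]
As $\beta<3$, this ratio is strictly decreasing and tends to infinity as $y\downarrow0$. It is less than $1$ at $y=1$. Therefore $f$ is positive on $(0,\hat y)$ and negative on $(\hat y,\infty)$, so $\hat y$ is its only positive zero. Together with $Y\in[\eps',1]$ a.a.s.\ and $f(Y)\pto0$, this gives $Y\pto\hat y$. \qed

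\medskip

If $F$ has an atom at $x_0$, then $\Phi^*(y)/y$ is still at least an expression of the above form, so $f>0$ on $(0,\hat y)$ and the lower bound on $Y$ is unchanged. When $f'(\hat y)<0$, the upper bound is that of Section~\ref{sec:main}.

\section{Proof of Theorem~\ref{thm:rec}}\label{sec:proof}

Let $N_1,\dots,N_n$ be Poisson processes of rates $w_1,\dots,w_n$, independent of each other and of $\Ao$. Write $N_i(y)$ for the number of points of $N_i$ in $(0,y]$, and set
\[
\D(y)=\Ao\cup\{i\in[n]:N_i(y)\ge r\}.
\]
For each fixed $y$, the vertices belong to $\D(y)$ independently, and
\begin{equation}\label{eq:D}
\Pro{i\in\D(y)}=p_n+(1-p_n)\psi_r(w_iy).
\end{equation}

\subsection{The Poisson Coupling}

We build the graph from these processes in such a way that $\A_k$ is nearly equal to $\D(y_{k-1})$.

\begin{lemma}\label{lem:coupling}
On an extension of the probability space of $\Ao,N_1,\dots,N_n$, there are a copy of $CL(\bw)$, independent of $\Ao$, and a random set $\B\subseteq[n]$ such that
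\begin{enumerate}
\item[(i)] $\Pro{i\in\B}\le\delta_nw_i^2$ for all $i\in[n]$;
\item[(ii)] $\A_k\,\triangle\,\D(y_{k-1})\subseteq\B$ for all $k\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We \emph{expose} the infected vertices one at a time: first those of $\Ao$, then those of $\A_1\setminus\Ao$, and so on, taking each group in increasing order of labels. To expose $v$ is to decide the pairs $\{v,i\}$ for all unexposed $i\ne v$. Once $\A_k$ has been exposed, all edges meeting it are known, and they determine $\A_{k+1}$. So the order is well defined.

Suppose that $v$ is the next vertex, that $S$ is the set exposed before it, and that $t=\pi(S)$. We allot the time interval $(t,t+\pi_v]$ to $v$. For each unexposed $i\ne v$, put
\[
Z_{vi}=N_i(t+\pi_v)-N_i(t),\qquad \lambda_{vi}=w_i\pi_v=\frac{w_iw_v}{W_{[n]}} .
\]
Let $X_{vi}=1$ if $Z_{vi}\ge1$ or if a fresh independent coin shows heads, and let $X_{vi}=0$ otherwise. The probability $\theta_{vi}$ of heads is defined by
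\[
1-(1-\theta_{vi})e^{-\lambda_{vi}}=p_{vi};
\]
it lies in $[0,1]$ because $1-e^{-\lambda_{vi}}\le\min\{\lambda_{vi},1\}=p_{vi}$. We join $v$ to $i$ if and only if $X_{vi}=1$. When all of $\Af$ has been exposed, each pair $\{i,j\}\subseteq[n]\setminus\Af$ is made an edge independently with probability $p_{ij}$.

The \emph{past} at the exposure of $v$ consists of $\Ao$, the Poisson processes on $(0,t]$, and the coins tossed so far. It determines $S$, $t$, $v$ and all earlier decisions. Poisson processes have independent increments, so given the past, the $Z_{vi}$ are independent with laws $\Po(\lambda_{vi})$, and the $X_{vi}$ are independent with $\Pro{X_{vi}=1\mid\text{past}}=p_{vi}$. Thus every pair is decided exactly once, and it becomes an edge with the correct probability conditionally on $\Ao$ and all earlier decisions. The graph is therefore a copy of $CL(\bw)$ independent of $\Ao$.

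Let $\B$ be the set of those $i$ for which $X_{vi}\ne Z_{vi}$ at the exposure of some $v$. The two variables differ precisely when $X_{vi}=1$ and $Z_{vi}\ne1$. As $Z_{vi}=1$ forces $X_{vi}=1$,
\[
\Pro{X_{vi}\ne Z_{vi}\mid\text{past}}=p_{vi}-\lambda_{vi}e^{-\lambda_{vi}}
\le\lambda_{vi}\big(1-e^{-\lambda_{vi}}\big)\le w_i^2\pi_v^2 .
\]
Each $v$ is exposed at most once and $\sum_v\pi_v^2\le\delta_n$, which proves (i).

For (ii), fix $i\notin\B$. We show by induction on $k$ that $i\in\A_k$ if and only if $i\in\D(y_{k-1})$. This holds for $k=0$, since $\D(0)=\Ao$. Assume it for $k$. If $i\in\A_k$, then $i$ lies both in $\A_{k+1}$ and in $\D(y_{k-1})\subseteq\D(y_k)$. If $i\notin\A_k$, then $i$ stayed unexposed while $\A_k$ was exposed. The intervals allotted to the vertices of $\A_k$ partition $(0,y_k]$, so the number of neighbours of $i$ in $\A_k$ is
\[
\sum_{v\in\A_k}X_{vi}=\sum_{v\in\A_k}Z_{vi}=N_i(y_k).
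\]
As $i\notin\Ao$, each of the statements $i\in\A_{k+1}$ and $i\in\D(y_k)$ is equivalent to $N_i(y_k)\ge r$.
\end{proof}

\subsection{The Law of Large Numbers}

We prove the two limits of Theorem~\ref{thm:rec} together. Let $(\mu,V,\Psi)$ stand either for $(\pi,W_F^*,\Phi^*)$ or for $(\nu,W_F,\Phi)$, where $\nu$ is the uniform probability measure on $[n]$, and write $\mu_i=\mu(\{i\})$. By Lemma~\ref{lem:coupling}(ii),
\begin{equation}\label{eq:split}
\sup_{k\ge0}\big|\mu(\A_k)-\Psi(y_{k-1})\big|
\le\mu(\B)+\sup_{y\in[0,1]}\big|\mu(\D(y))-\Psi(y)\big| .
\end{equation}
It remains to show that both terms on the right tend to $0$ in probability.

For the first term, fix $\eta>0$. By~\eqref{eq:max}, we have $\delta_n\le\eta$ for large $n$. Then Lemma~\ref{lem:coupling}(i) and~\eqref{eq:weak} give
\[
\Ex{\mu(\B)}\le\sum_{i\in[n]}\mu_i\min\{1,\eta w_i^2\}\to\Ex{\min\{1,\eta V^2\}}.
\]
The limit tends to $0$ as $\eta\downarrow0$, by bounded convergence. Hence $\mu(\B)\pto0$ by Markov's inequality.

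For the second term, fix $y$. The variable $\mu(\D(y))=\sum_i\mu_i\mathbf{1}_{\{i\in\D(y)\}}$ has independent summands, so its variance is at most $\sum_i\mu_i^2\le\max_i\mu_i\to0$. Its mean tends to $\Psi(y)$, by~\eqref{eq:D} and~\eqref{eq:weak}. Chebyshev's inequality gives $\mu(\D(y))\pto\Psi(y)$. Now, given $\eta>0$, choose $0=t_0<\dots<t_m=1$ with $\Psi(t_j)-\Psi(t_{j-1})\le\eta$ for all $j$. Since $\mu(\D(\cdot))$ and $\Psi$ are non-decreasing, the second term in~\eqref{eq:split} is at most
\[
\eta+\max_{0\le j\le m}\big|\mu(\D(t_j))-\Psi(t_j)\big| ,
\]
which is less than $2\eta$ a.a.s. This proves Theorem~\ref{thm:rec}. \qed

\small
\begin{thebibliography}{99}

\bibitem{Am} H.~Amini. Bootstrap percolation and diffusion in random graphs with given vertex degrees. \emph{Electron. J. Combin.}, 17:R25, 2010.

\bibitem{AF} H.~Amini and N.~Fountoulakis. Bootstrap percolation in power-law random graphs. \emph{J. Stat. Phys.}, 155:72--92, 2014. Numbering as in arXiv:1111.1339.

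\bibitem{AFP} H.~Amini, N.~Fountoulakis and K.~Panagiotou. Bootstrap percolation in inhomogeneous random graphs. arXiv:1402.2815, 2014.

\bibitem{BMS} F.~Ball, D.~Mollison and G.~Scalia-Tomba. Epidemics with two levels of mixing. \emph{Ann. Appl. Probab.}, 7:46--89, 1997.

\bibitem{CLR} J.~Chalupa, P.~L. Leath and G.~R. Reich. Bootstrap percolation on a Bethe lattice. \emph{J. Phys. C}, 12:L31--L35, 1979.

\bibitem{CL} F.~Chung and L.~Lu. Connected components in random graphs with given expected degree sequences. \emph{Ann. Comb.}, 6:125--145, 2002.

\bibitem{DL} N.~Detering and J.~Lin. Bootstrap percolation in random graphs of unbounded rank. arXiv:2205.14782, 2022.

\bibitem{DMP} N.~Detering, T.~Meyer-Brandis and K.~Panagiotou. Bootstrap percolation in directed inhomogeneous random graphs. \emph{Electron. J. Combin.}, 26(3):P3.12, 2019.

\bibitem{FKKM} N.~Fountoulakis, M.~Kang, C.~Koch and T.~Makai. A phase transition regarding the evolution of bootstrap processes in inhomogeneous random graphs. \emph{Ann. Appl. Probab.}, 28:990--1051, 2018.

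\bibitem{Fr} D.~Freedman. The Poisson approximation for dependent events. \emph{Ann. Probab.}, 2:256--269, 1974.

\bibitem{JLTV} S.~Janson, T.~{\L}uczak, T.~Turova and T.~Vallier. Bootstrap percolation on the random graph $G_{n,p}$. \emph{Ann. Appl. Probab.}, 22:1989--2047, 2012.

\bibitem{Le} M.~Lelarge. Diffusion and cascading behavior in random networks. \emph{Games Econom. Behav.}, 75:752--775, 2012.

\bibitem{ST85} G.~Scalia-Tomba. Asymptotic final-size distribution for some chain-binomial processes. \emph{Adv. Appl. Probab.}, 17:477--495, 1985.

\bibitem{ST90} G.~Scalia-Tomba. On the asymptotic final size distribution of epidemics in heterogeneous populations. In \emph{Stochastic Processes in Epidemic Theory}, Lecture Notes in Biomathematics 86, pages 189--196. Springer, 1990.

\bibitem{Se} T.~Sellke. On the asymptotic distribution of the size of a stochastic epidemic. \emph{J. Appl. Probab.}, 20:390--394, 1983.

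\bibitem{Ser} R.~J. Serfling. A general Poisson approximation theorem. \emph{Ann. Probab.}, 3:726--731, 1975.

\end{thebibliography}

\end{document}
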